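\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=21mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\HG}{HG}

\begin{document}

\title{The hat guessing number of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player sits at each vertex of a graph $G$ and receives a hat in one of $q$ colors. Seeing only the hats on the adjacent vertices, all players guess their own colors at once. The hat guessing number $\HG(G)$ is the largest $q$ for which they can make sure that somebody is right.

Alon, Ben-Eliezer, Shangguan and Tamo proved that the complete $r$-partite graph $K_r(n)$ with parts of size $n$ satisfies $\HG(K_r(n))\ge n^{\frac{r-1}{r}-o(1)}$, while $rn$ is a trivial upper bound. We reduce the gap between the two bounds from a power of $n$ to $n^{o(1)}$ for three parts and to a logarithm for four parts, and every two further parts iterate the logarithm once more. More precisely, $\HG(K_4(n))=\Omega(n/\log n)$ and $\HG(K_{2k+2}(n))=\Omega(n/(\log^{(k)}n)^2)$ for every fixed $k\ge 2$.

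We also show that $\HG(K_r(n))\ge (r-2\log^* n-O(\log r))n$ for all $n\ge1$ and $r\ge2$. Hence $\HG(K_r(n))=(1-o(1))rn$ as soon as $r/\log^* n\to\infty$. With unequal parts, $(1+\varepsilon)q$ players can win with $q$ colors on a graph of chromatic number $2\log^*q+O_\varepsilon(1)$.
\end{abstract}

\section{Introduction}

\noindent In the hat guessing game of Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL}, the players are the vertices of a graph $G$, and an adversary gives each of them one of $q$ colors. A \emph{strategy}, which is fixed in advance, specifies the guess of every vertex as a function of the colors of its neighbors. The graph is \emph{$q$-solvable} if some strategy produces at least one correct guess on every coloring. The largest such $q$ is the \emph{hat guessing number} $\HG(G)$.

On a uniformly random coloring each vertex is right with probability $1/q$, so
\begin{equation}\label{trivial}
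\HG(G)\le |V(G)|.
\end{equation}
Cliques attain this bound, since their vertices can bet on the different values of the sum of all colors modulo $q$ \cite{Feige}. That strategy needs every player to see all the others. This paper studies how close one can get to \eqref{trivial} when the players form a few large groups and nobody sees his own group.

We write $K_r(n)$ for the complete $r$-partite graph with $n$ vertices in each part. Throughout, $\log$ is the binary logarithm, $\log^{(k)}$ is its $k$-fold iterate, and $\log^*n$ is the least $k\ge0$ with $\log^{(k)}n\le 1$.

\subsection{A fixed number of parts}

\noindent Butler et al.\ \cite{BHKL} showed that $\HG(K_2(n))$ tends to infinity and asked whether it grows polynomially. Alon, Ben-Eliezer, Shangguan and Tamo \cite[Theorem 1.2]{ABST} answered this by proving that, for every fixed $r\ge2$,
\begin{equation}\label{old}
\HG(K_r(n))\ge n^{\frac{r-1}{r}-o(1)}.
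\end{equation}
We know of no better lower bound in the literature. It differs from \eqref{trivial} by a factor of about $n^{1/r}$. Our first theorem removes this polynomial loss, and shows that the remaining loss shrinks very quickly as $r$ increases.

\begin{theorem}\label{fixed}
As $n\to\infty$, the following bounds hold, where $k\ge2$ is any fixed integer:
\begin{itemize}
\item[$(i)$] $\HG(K_3(n))\ge n\exp\big(-O((\log n)^{1/4})\big)$;
\item[$(ii)$] $\HG(K_4(n))=\Omega(n/\log n)$;
\item[$(iii)$] $\HG(K_{2k+1}(n))\ge n\exp\big(-O((\log^{(k)} n)^{1/2})\big)$;
\item[$(iv)$] $\HG(K_{2k+2}(n))=\Omega\big(n/(\log^{(k)}n)^2\big)$.
\end{itemize}
\end{theorem}

For example, Theorem \ref{fixed} and \eqref{trivial} determine $\HG(K_6(n))$ up to a factor $O((\log\log n)^2)$, and $\HG(K_8(n))$ up to a factor $O((\log\log\log n)^2)$.

\subsection{A growing number of parts}

\noindent Theorem \ref{fixed} suggests that the loss should disappear altogether once the number of parts is large compared with $\log^*n$. This is true, and even the leading constant in \eqref{trivial} is then attained.

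\begin{theorem}\label{growing}
There is an absolute constant $C$ such that for all integers $n\ge1$ and $r\ge2$,
$$\HG(K_r(n))\ge (r-2\log^*n-C\log r)\,n.$$
In particular, if $n\ge2$ and $r/\log^*n\to\infty$, then $\HG(K_r(n))=(1-o(1))rn$.
\end{theorem}

Butler et al.\ also asked whether there are $q$-solvable graphs with polynomially many vertices and no clique of size $q$. Gadouleau and Georgiou \cite{GG} constructed such graphs with $O_\varepsilon(q)$ vertices and clique number $\varepsilon q$. By using parts of different sizes we improve both parameters.

\begin{theorem}\label{unbalanced}
For every $\varepsilon>0$ and every integer $q\ge2$, there is a $q$-solvable complete multipartite graph with at most $(1+\varepsilon)q$ vertices and at most $2\log^*q+O_\varepsilon(1)$ parts.
\end{theorem}

We prove no upper bound beyond \eqref{trivial}. Thus we do not determine the exact order of $\HG(K_r(n))$ for fixed $r$, and we leave the following question open.

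\begin{question}
Is the number of iterations of the logarithm in Theorem \ref{fixed} best possible? Can the term $2\log^*q$ in Theorem \ref{unbalanced} be reduced?
\end{question}

\subsection{Organization}

\noindent Section \ref{sec:related} discusses earlier work and the ideas that we borrow. Section \ref{sec:prelim} introduces failure probabilities and shows how certain partitions of the colorings reduce them. These partitions are constructed in Section \ref{sec:trees}, and the three theorems are proved in Section \ref{sec:multi}.

\section{Related work}\label{sec:related}

\noindent Upper bounds have been studied mostly for two parts. Gadouleau and Georgiou \cite{GG} proved $\HG(K_2(n))\le n+1$, and He, Ido and Przybocki \cite{HIP} found that $\HG(K_2(3))=3$. Recently Ran\dj elovi\'c \cite{Ran} obtained $\HG(K_2(n))\le(1+o(1))n/\log\log n$. By Theorem \ref{fixed} $(iii)$, no bound of that order holds for seven or more parts. Alon and Chizewer \cite{AC} showed that the random graph $G(n,1/2)$ has hat guessing number $n^{1-o(1)}$ with high probability. Their strategy is played on a book graph, that is, a clique joined to an independent set.

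Our starting point is the scheme of \cite{BHKL,GG,ABST}. In it, the wrong guesses of one group of players confine the coloring of a second group to a short list, and the second group wins on that list. The notion of partial solvability and the use of random guessing functions to shorten the list are taken from \cite{ABST}. There the items of the list are single colorings. Here they are large sets of colorings, described by the leaves of a decision tree, and the scheme is iterated with a small probability of failure allowed at each stage.

Several other ingredients are familiar. The sum queries of Section \ref{sec:trees} come from the strategy for cliques \cite{Feige}. The matching argument in Lemma \ref{criterion} is the one behind Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}. Each level of the tree in Lemma \ref{edgeless} is a random disperser (see, e.g., \cite{RT}). The rule in Lemma \ref{simple}, where two groups each pick the first suitable index, is in the spirit of min-hash sampling \cite{Broder}. All the proofs are included, apart from that of Hall's theorem.

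\section{Preliminaries}\label{sec:prelim}

\noindent The set of colors is $[q]=\{1,\ldots,q\}$, and colors are added modulo $q$. The \emph{join} $G\vee H$ consists of disjoint copies of $G$ and $H$ together with all edges between them. The \emph{blow-up} $H(t)$ has $t$ copies of each vertex of $H$, and two copies are adjacent exactly when their originals are. Note that $K_1(n)$ has no edges and that $K_i(n)\vee K_j(n)=K_{i+j}(n)$.

\subsection{The failure probability}

\noindent A strategy \emph{fails} on a coloring if every vertex guesses incorrectly. Let $\delta_q(G)$ be the minimum, over all strategies, of the fraction of colorings in $[q]^{V(G)}$ on which the strategy fails, and put
$$F_q(G)=\ln\big(1/\delta_q(G)\big)\in[0,\infty].$$
Adding vertices or edges to $G$ cannot increase $\delta_q(G)$. Moreover, $G$ is $q$-solvable if and only if $\delta_q(G)<q^{-|V(G)|}$.

Let $f=(f_v)$ be a strategy attaining $\delta_q(G)$. Pick $z\in[q]^{V(G)}$ uniformly at random, and let $v$ guess $f_v(x+z)-z_v$ on the coloring $x$. We call this a \emph{random strategy} for $G$. It fails on $x$ exactly when $f$ fails on $x+z$. Hence it fails on each fixed coloring with probability $\delta_q(G)$.

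\begin{lemma}\label{simple}
Let $\delta=\delta_q(G)$ and $p=1-(1-1/q)^n$. Then $\delta_q(G\vee K_1(n))\le \delta^2/(\delta+p)$.
\end{lemma}

\begin{proof}
Take independent random strategies $f^1,\ldots,f^q$ for $G$, and color the join uniformly at random. The vertices of $G$ play $f^J$, where $J$ is the smallest color on the $n$ new vertices. Every new vertex guesses the smallest $j$ such that $f^j$ fails on the coloring of $G$, and guesses arbitrarily if there is none. If everybody is wrong, then $f^J$ fails and so does some $f^j$ with $j<J$. This has probability $\delta\big(1-\mathbb E[(1-\delta)^{J-1}]\big)$.

For $0\le j\le q$ we have $\Pr[J>j]=(1-j/q)^n\le(1-p)^j$. So $J$ is stochastically dominated by a geometric variable with parameter $p$, and
$$\mathbb E[(1-\delta)^{J-1}]\ge\frac{p}{1-(1-p)(1-\delta)}\ge\frac{p}{p+\delta}.$$
Some choice of $f^1,\ldots,f^q$ therefore fails on at most a $\delta^2/(\delta+p)$ fraction of the colorings.
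\end{proof}

Iterating this lemma shows that slightly more than $q$ players suffice to make failure unlikely.

\begin{lemma}\label{start}
Let $a,n$ be positive integers, $q=an$ and $i_0=a+2+\lceil\ln(a+1)\rceil$. Then $F_q(K_{i_0+j}(n))\ge 2^j$ for every $j\ge0$.
\end{lemma}

\begin{proof}
With $p$ as above, $1-p\le e^{-1/a}\le a/(a+1)$, so $1/p\le a+1$. Put $u_i=\delta_q(K_i(n))/p$, where $K_0(n)$ has no vertices and $u_0=1/p$. We may assume that $u_{i_0+j}>0$. Lemma \ref{simple} gives $u_{i+1}\le u_i^2/(u_i+1)$, and hence
$$u_{i+1}\le u_i-1+\frac1{u_i+1},\qquad \ln u_{i+1}\le\ln u_i-\frac1{u_i+1}.$$
Thus $u_i+\ln u_i$ drops by at least $1$ in each step, and $\ln u_{i_0}\le a+1+\ln(a+1)-i_0\le-1$. Since also $u_{i+1}\le u_i^2$, we get $\delta_q(K_{i_0+j}(n))\le u_{i_0+j}\le e^{-2^j}$.
\end{proof}

\subsection{Partitions and guessing strategies}

\noindent Following \cite{ABST}, a graph $H$ is \emph{partially $Q$-solvable} with respect to $\mathcal C\subseteq[Q]^{V(H)}$ if some strategy fails on no coloring in $\mathcal C$. An \emph{$(M,\ell)$-partition} of $H$ with $Q$ colors is a function $h$ on $[Q]^{V(H)}$, taking at most $M$ values, such that $H$ is partially $Q$-solvable with respect to $h^{-1}(S)$ for every set $S$ of at most $\ell$ values.

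\begin{lemma}\label{join}
Let $G$ be a graph on $N$ vertices and let $\delta=\delta_q(G)$. Suppose that $H$ has an $(M,\ell)$-partition with $Q\le q$ colors.
\begin{itemize}
\item[$(i)$] For every integer $t\ge1$ we have $\delta_q(G\vee H(t))\le (M\delta)^\ell+|V(H)|\,e^{-tQ/q}$.
\item[$(ii)$] If $Q=q$ and $(M\delta)^\ell<q^{-N}$, then $G\vee H$ is $q$-solvable.
\end{itemize}
\end{lemma}

\begin{proof}
For each value $j$ of the partition $h$, take an independent random strategy $f^j$ for $G$. For a coloring $y$ of $G$, let $S_y=\{j: f^j\text{ fails on }y\}$, and call $y$ \emph{good} if $|S_y|\le\ell$. By the union bound, each $y$ is good with probability at least $1-(M\delta)^\ell$. Fix the strategies so that the fraction of colorings of $G$ which are not good is at most $(M\delta)^\ell$.

For a coloring $x$ of $H(t)$ and $v\in V(H)$, let $\bar x_v$ be the smallest color among the copies of $v$. Call $x$ \emph{good} if $\bar x\in[Q]^{V(H)}$. The fraction of colorings of $H(t)$ which are not good is at most $|V(H)|(1-Q/q)^t$.

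The vertices of $G$ see $x$ and play $f^{h(\bar x)}$. For every good $y$, fix a strategy $g^y$ for $H$ that never fails on $h^{-1}(S_y)$. A copy of $v$ sees $y$, and it knows $\bar x_u$ for every neighbor $u$ of $v$. It makes the guess that $g^y$ prescribes for $v$ on these colors. Whenever these rules are undefined, the guess is arbitrary.

Suppose that $x$ and $y$ are good and that all the vertices of $G$ are wrong. Then $h(\bar x)\in S_y$, so for some $v$ all the copies of $v$ guess $\bar x_v$, and one of them is right. This proves $(i)$. For $(ii)$ take $t=1$, and observe that all $x$ and all $y$ are then good.
\end{proof}

The plan of the proofs is now as follows. If $F_q(G)$ is somewhat larger than $\ln M$, and $tQ/q$ is large enough, then Lemma \ref{join} raises $F_q$ to at least $\ell$. So we want partitions in which $\ell$ is huge compared with $\ln M$. On an edgeless graph we make $\ell$ quasi-polynomial in $\ln M$. On a complete bipartite graph we make it exponential in $\sqrt{\ln M}$, and this is why two more parts are worth one more logarithm.

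\section{Query trees}\label{sec:trees}

\noindent We use two kinds of \emph{queries} about a coloring $x\in[Q]^{V(H)}$. A query of the first kind \emph{involves} a nonempty set $A$ of vertices, and its answer is $x|_A$. A query of the second kind \emph{involves} two adjacent vertices $u,v$, and its answer is $x_u+x_v$ modulo $Q$. In both cases, the color of each involved vertex is determined by the answer and the colors of its neighbors.

A \emph{query tree} of depth $d$ is a rooted tree with all its leaves at depth $d$, in which every internal node has a query and one child for each possible answer. We require that no vertex of $H$ is involved in queries at two different depths. Each coloring $x$ determines a path from the root to a leaf $h(x)$. For a set $S$ of leaves, let $S_j$ be the set of their ancestors at depth $j$, so that $S_d=S$. Let $V_j(S)$ be the set of vertices involved in the queries at the nodes of $S_0\cup\cdots\cup S_{j-1}$.

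\begin{lemma}\label{criterion}
Consider a query tree with $M$ leaves. Suppose that for every nonempty set $S$ of at most $\ell$ leaves, there is $j\in[d]$ with $|V_j(S)|\ge|S_j|$. Then $h$ is an $(M,\ell)$-partition.
\end{lemma}

\begin{proof}
We show by induction on $|S|\le\ell$ that the vertices of $V_d(S)$ alone can guarantee a correct guess on $h^{-1}(S)$. This is trivial for $S=\emptyset$. Otherwise take $j$ as in the hypothesis. Form a bipartite graph between $V_j(S)$ and $S_j$, joining a vertex $v$ to a node $w$ if $v$ is involved at a proper ancestor of $w$. The node $w$ specifies the answer at that ancestor, so $v$ has a guessing function which is right on every coloring whose path passes through $w$.

Write $\Gamma(Y)$ for the neighborhood of $Y\subseteq V_j(S)$ in this bipartite graph. Let $Y$ be a minimal nonempty set with $|\Gamma(Y)|\le|Y|$, which exists by the choice of $j$. Every vertex of $Y$ has a neighbor, and $|\Gamma(Y')|>|Y'|$ for every nonempty proper subset $Y'$ of $Y$. Hence $|\Gamma(Y)|=|Y|$, and Hall's theorem gives a perfect matching between $Y$ and $\Gamma(Y)$. Let each vertex of $Y$ use the guessing function of the node matched to it. This takes care of all the leaves with an ancestor in $\Gamma(Y)$.

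Let $S'\subsetneq S$ be the set of remaining leaves. A vertex of $Y$ is involved at only one depth, which is smaller than $j$. If it belonged to $V_d(S')$, some leaf of $S'$ would have an ancestor in $\Gamma(Y)$. So $V_d(S')\cap Y=\emptyset$, and the induction hypothesis for $S'$ completes the strategy.
\end{proof}

\subsection{Edgeless graphs}

\noindent Without edges only the first kind of query is available. We let the queries grow with the depth, so that different branches cannot be crowded into a small set of vertices.

\begin{lemma}\label{edgeless}
Let $k\ge2$ and $Q\le 2^{4k^2}$ be positive integers. The edgeless graph on $2^{k^2+2k}$ vertices has an $(M,2^{k^2})$-partition with $Q$ colors, where $\ln M\le 2^{8k}$.
\end{lemma}

\begin{proof}
Put $b=2^k$ and take disjoint vertex sets $P_1,\ldots,P_k$ of size $b^{k+1}$. Define $T_0=0$ and
$$D_j=2b+\Big\lceil\frac{4kT_{j-1}}{k+1-j}\Big\rceil,\qquad T_j=T_{j-1}+D_j\qquad(1\le j\le k).$$
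We build a tree of depth $k$ one level at a time. Each node at depth $j-1$ will query at most $D_j$ vertices of $P_j$, in such a way that
\begin{equation}\label{disperse}
\text{any $b^{j-1}$ nodes at depth $j-1$ together involve more than $b^j$ vertices.}
\end{equation}

There are at most $Q^{T_{j-1}}\le b^{4kT_{j-1}}$ nodes at depth $j-1$. For each of them, draw $D_j$ independent uniform elements of $P_j$ and query the resulting set. Write $s=b^{j-1}$ and $i=k+1-j$. A subset of $P_j$ of size $bs$ has density $b^{-i}$, and there are at most $(eb^i)^{bs}$ such subsets. So \eqref{disperse} fails with probability at most
$$\big(b^{4kT_{j-1}}\,(eb^i)^b\,b^{-iD_j}\big)^s\le (eb^{-i})^{bs}<1,$$
and we fix a choice for which it holds.

Let $S$ be a nonempty set of at most $b^k=2^{k^2}$ leaves, and let $j\ge1$ be the least index with $|S_j|\le b^j$. Then $|S_{j-1}|\ge b^{j-1}$, so \eqref{disperse} gives $|V_j(S)|\ge|S_j|$. Thus Lemma \ref{criterion} applies.

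Finally, $T_j+b\le(T_{j-1}+b)\big(1+\frac{4k}{k+1-j}\big)$, and therefore
$$T_k\le b\prod_{i=1}^k\Big(1+\frac{4k}{i}\Big)=b\binom{5k}{k}\le 2^{6k}.$$
The number $M$ of leaves satisfies $\ln M\le T_k\ln Q\le 3k^22^{6k}\le 2^{8k}$.
\end{proof}

\subsection{Complete bipartite graphs}

\noindent A query of the second kind involves two vertices but has only $Q$ possible answers. As a result the queries do not have to grow, and the tree is much smaller.

\begin{lemma}\label{bipartite}
Let $k\ge1$ be an integer, $Q=2^{9k}$ and $m=45k\,2^{7k}$. Then $K_2(m)$ has an $(M,2^k)$-partition with $Q$ colors, where $\ln M\le 32k^2$.
\end{lemma}

\begin{proof}
Put $d=5k$. Split one side of the graph into sets $A_0,\ldots,A_{d-1}$ and the other into sets $B_0,\ldots,B_{d-1}$, all of size $9\cdot2^{7k}$. Take the complete $Q$-ary tree of depth $d$. At each node of depth $j<d$, independently choose uniform $u\in A_j$ and $v\in B_j$, and query $x_u+x_v$. The number of leaves is $M=Q^d$, so $\ln M=45k^2\ln2\le32k^2$.

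Call a set $T$ of internal nodes \emph{narrow} if it forms a subtree containing the root and has at most $2^k$ nodes at each depth. We claim that, with positive probability, the queries of every narrow set $T$ involve at least $|T|/2$ distinct vertices.

Fix a narrow set of size $s$ and reveal its $2s$ random vertices one by one. Given the past, each of them repeats an earlier one with probability at most $2^k/(9\cdot2^{7k})=2^{-6k}/9$. If fewer than $s/2$ distinct vertices appear, then there are more than $3s/2$ repetitions. By a union bound over their positions, this has probability at most
$$2^{2s}\big(2^{-6k}/9\big)^{3s/2}=\Big(\frac{4}{27Q}\Big)^s.$$
A narrow set of size $s$ can be encoded by visiting its nodes in breadth-first order and recording which children of each node belong to it. So there are at most $\binom{Qs}{s-1}\le(eQ)^s$ such sets. Since $\sum_{s\ge1}(4e/27)^s<1$, the claim follows. Fix a tree with this property.

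Let $S$ be a nonempty set of at most $2^k$ leaves, and put $s_j=|S_0|+\cdots+|S_{j-1}|$. For $j\in[d]$ the set $S_0\cup\cdots\cup S_{j-1}$ is narrow, so $|V_j(S)|\ge s_j/2$. Suppose that $|S_j|>s_j/2$ for every $j\in[d]$. Then $s_{j+1}>\frac32s_j$ and $s_1=1$, whence
$$|S|=|S_d|>\tfrac12\big(\tfrac32\big)^{5k-1}>2^k,$$
a contradiction. So $|V_j(S)|\ge|S_j|$ for some $j$, and Lemma \ref{criterion} applies.
\end{proof}

\section{Complete multipartite graphs}\label{sec:multi}

\noindent We first combine Lemma \ref{join} with the two trees, and then iterate the resulting estimates.

\subsection{Adding one or two parts}

\begin{proposition}\label{steps}
There is an absolute constant $k_0$ such that the following hold for every graph $G$ on $N$ vertices and all integers $q\ge2$ and $k,n\ge k_0$.
\begin{itemize}
\item[$(i)$] If $2^{9k}\le\min\{n,q\}$, $q\le2^{k/2}n$ and $F_q(G)\ge33k^2$, then $F_q(G\vee K_2(n))\ge2^k$.
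\item[$(ii)$] If $2^{4k^2}\le q\le n$ and $F_q(G)\ge2^{9k}$, then $F_q(G\vee K_1(n))\ge2^{k^2}$.
\item[$(iii)$] If $q\le n^2$ and $F_q(G)\ge(1+N/n)\,2^{8\sqrt{\log n}}$, then $G\vee K_1(n)$ is $q$-solvable.
\end{itemize}
\end{proposition}

\begin{proof}
All the estimates below hold once $k_0$ is large enough.

$(i)$ Take $H=K_2(m)$ and $Q=2^{9k}$ as in Lemma \ref{bipartite}. Then $m\le 2^{9k}\le n$, so $t=\lfloor n/m\rfloor\ge n/(2m)$. It follows that $tQ/q\ge2^{3k/2}/(90k)$. Since $H(t)$ is a subgraph of $K_2(n)$, Lemma \ref{join} $(i)$ gives
$$\delta_q(G\vee K_2(n))\le \exp(-k^22^k)+2m\exp\Big(-\frac{2^{3k/2}}{90k}\Big)\le\exp(-2^k).$$

$(ii)$ Take $H=K_1(m)$ with $m=2^{k^2+2k}\le n$, and $Q=2^{4k^2}$. For $t=\lfloor n/m\rfloor$ we have $tQ/q\ge Q/(2m)$. Lemma \ref{edgeless} and Lemma \ref{join} $(i)$ give
$$\delta_q(G\vee K_1(n))\le\exp\big(-2^{k^2}(2^{9k}-2^{8k})\big)+m\exp\big(-2^{3k^2-2k-1}\big)\le\exp(-2^{k^2}).$$

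$(iii)$ Put $s=\lfloor\sqrt{\log n}\rfloor-1$. Then $2^{s^2+2s}\le n<2^{(s+2)^2}$ and $q\le n^2\le2^{4s^2}$. By Lemma \ref{edgeless}, a subgraph of $K_1(n)$ has an $(M,\ell)$-partition with $q$ colors, where $\ell=2^{s^2}$ and $\ln M\le2^{8s}$. We have
$$\ln M+\frac{N\ln q}{\ell}\le 2^{8s}+\frac Nn\cdot2^{4s+4}\cdot4s^2\le\Big(1+\frac Nn\Big)2^{8s}<F_q(G).$$
This says that $(M\delta_q(G))^\ell<q^{-N}$, so Lemma \ref{join} $(ii)$ applies.
\end{proof}

\subsection{A fixed number of parts}

\begin{proof}[\textbf{Proof of Theorem \ref{fixed}}]
Fix $r\ge3$, let $n$ be large, and let $\sqrt n\le q\le n$. Write $F_i=F_q(K_i(n))$. Since $\delta_q(K_1(n))=(1-1/q)^n$, we have $F_1\ge n/q$. Define
$$R_0=r\,2^{8\sqrt{\log n}},\qquad R_s=33\lceil\log R_{s-1}\rceil^2\quad(s\ge1).$$
Then $R_1=\Theta(\log n)$, and $R_s=\Theta((\log^{(s)}n)^2)$ for each fixed $s\ge2$.

For $1\le s\le r$, the integer $\lceil\log R_{s-1}\rceil$ tends to infinity and is $O(\sqrt{\log n})$. We may therefore use it as the parameter in Proposition \ref{steps} $(i)$, which shows that $F_i\ge R_s$ implies $F_{i+2}\ge R_{s-1}$. By Proposition \ref{steps} $(iii)$, $K_r(n)$ is $q$-solvable if $F_{r-1}\ge R_0$. Hence, for $0\le s\le(r-2)/2$,
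\begin{equation}\label{chain}
F_{r-1-2s}\ge R_s\quad\Longrightarrow\quad \HG(K_r(n))\ge q.
\end{equation}

If $r=2k+2$ with $k\ge1$, take $q=\lfloor n/R_k\rfloor$. Then $F_1\ge R_k$, and \eqref{chain} with $s=k$ proves $(ii)$ and $(iv)$.

If $r=2k+1$ with $k\ge1$, put $\kappa=\lceil\sqrt{\log R_{k-1}}\,\rceil$ and take $q=\lfloor n/2^{9\kappa}\rfloor$. Here $\kappa=O((\log n)^{1/4})$ for $k=1$, and $\kappa=O((\log^{(k)}n)^{1/2})$ for $k\ge2$. Also $\kappa\to\infty$, $2^{4\kappa^2}\le q$ and $F_1\ge2^{9\kappa}$. Proposition \ref{steps} $(ii)$ gives $F_2\ge2^{\kappa^2}\ge R_{k-1}$, and \eqref{chain} with $s=k-1$ proves $(i)$ and $(iii)$.
\end{proof}

\subsection{A growing number of parts}

\noindent Both remaining theorems follow from the next construction. Nearly all of its vertices are used, through Lemma \ref{start}, to make the failure probability small. About $2\log^*n$ further parts of rapidly decreasing sizes then bring it close to zero, and one last part removes it.

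\begin{proposition}\label{construction}
There is an absolute constant $C_0\ge1$ such that for all positive integers $a$ and $n$, some $an$-solvable complete multipartite graph has
\begin{itemize}
\item[$(i)$] at most $a+2\log^*n+C_0\log(a+1)$ parts, each of size at most $n$;
\item[$(ii)$] at most $(a+C_0\log(a+1))n$ vertices.
\end{itemize}
\end{proposition}

\begin{proof}
Let $q=an$, and let $i_0=a+O(\log(a+1))$ be as in Lemma \ref{start}. We may assume that $k_0$ is an integer and $k_0\ge18$. Let $n_0$ be a sufficiently large absolute constant.

Suppose first that $n\le\max\{n_0,(a+1)^{30}\}$. Then $n\le(a+1)^{O(1)}$, so there is $j=O(\log(a+1))$ with $2^j>(i_0+j)n\ln q$. By Lemma \ref{start}, $\delta_q(K_{i_0+j}(n))<q^{-(i_0+j)n}$. Thus $K_{i_0+j}(n)$ is $q$-solvable, and it satisfies $(i)$ and $(ii)$.

Now suppose that $n>\max\{n_0,(a+1)^{30}\}$. Put $K=\lfloor(\log n)/10\rfloor$ and
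$$k_1=\max\{k_0,\lceil2\log a\rceil\}\le K,\qquad k_{t+1}=\min\{K,\lceil6\cdot2^{k_t/6}\rceil\}.$$
Let $T$ be the first index with $k_T=K$. Up to that index the sequence is strictly increasing, and $k_{t+1}/6\ge2^{k_t/6}$ unless $k_{t+1}=K$. Therefore $T\le\log^*n+1$. Since $k_t\ge18$, we also have
\begin{equation}\label{next}
33k_{t+1}^2\le33\cdot49\cdot2^{k_t/3}\le2^{k_t}.
\end{equation}

Let $i_1=i_0+\lceil\log(33k_1^2)\rceil=a+O(\log(a+1))$, and define
$$G_0=K_{i_1}(n),\qquad n_t=\lceil2^{-k_t/2}q\rceil,\qquad G_t=G_{t-1}\vee K_2(n_t)\qquad(1\le t\le T).$$
From $2\log a\le k_t\le K$ we get
$$2^{9k_t}\le n^{19/20}\le n_t\le n\le q\le2^{k_t/2}n_t\qquad(1\le t\le T).$$
Lemma \ref{start} gives $F_q(G_0)\ge33k_1^2$. By Proposition \ref{steps} $(i)$, \eqref{next} and induction, $F_q(G_t)\ge2^{k_t}$ for all $t\in[T]$. In particular $F_q(G_T)\ge n^{1/10}/2$.

The $k_t$ are distinct integers, so $n_1+\cdots+n_T\le2n\sum_{j\ge0}2^{-j/2}\le7n$. Thus $G_T$ has $N\le(i_1+14)n$ vertices, and
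$$(1+N/n)\,2^{8\sqrt{\log n}}=O\big(n^{1/30}\,2^{8\sqrt{\log n}}\big),$$
which is less than $n^{1/10}/2$ because $n>n_0$. As $q\le n^2$, Proposition \ref{steps} $(iii)$ shows that $G_T\vee K_1(n)$ is $q$-solvable. This graph has $i_1+2T+1$ parts and at most $(i_1+15)n$ vertices, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{growing}}]
Let $C=C_0+1$ and $a=\lceil r-2\log^*n-C\log r\rceil$. We may assume that $a\ge1$. Since $C\log r\ge2$, we have $a+1\le r$, and hence
$$a+2\log^*n+C_0\log(a+1)\le r+1-\log r\le r.$$
So the graph of Proposition \ref{construction} is a subgraph of $K_r(n)$, and $\HG(K_r(n))\ge an$. The asymptotic statement follows from this and \eqref{trivial}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{unbalanced}}]
Choose an integer $a=a(\varepsilon)$ with
$$\Big(1+\frac{C_0\log(a+1)}{a}\Big)\Big(1+\frac1a\Big)\le1+\varepsilon.$$
If $q<a^2$, take the complete graph on $q$ vertices. Otherwise apply Proposition \ref{construction} with $n=\lceil q/a\rceil\le(1+1/a)q/a$. The resulting graph is $an$-solvable, and hence $q$-solvable. It has at most $(1+\varepsilon)q$ vertices and at most $2\log^*q+a+C_0\log(a+1)$ parts.
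\end{proof}

\end{document}
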